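# Special relativistic hydrodynamics with post-Newtonian gravitation: a uniform error bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing couplings of special relativistic hydrodynamics to Poisson-type gravity omit terms of first order in the compactness $\epsilon=GM/(\ell c^2)$. In a relativistic flow these terms are as large as the gravitational force that is kept. We present a closed system whose error is $O(\epsilon^2)$ for slow and relativistic flows alike. Gravity is described by three Poisson equations and one wave equation, all with flat operators. For general matter, including anisotropic and magnetic stresses, the system satisfies all of Einstein's equations up to residuals quadratic in $\epsilon$. For an ideal gas we prove that every regular solution stays within $C\epsilon^2$ of an exact solution over the dynamical time, with $C$ independent of $G$ and $c$. The system conserves an energy exactly and contains the static spherical stars as exact solutions. A gauge-invariant test shows that the added terms are needed.

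*Keywords:* gravitation, hydrodynamics, relativistic processes

## 1. Introduction

Many astrophysical flows are relativistic while their gravity is weak. Hwang & Noh (2016, HN hereafter) proposed to treat them by coupling special relativistic hydrodynamics to a Poisson equation in the maximal slicing (MS). Noh, Hwang & Bucher (2019, NHB hereafter) added magnetic fields. NHB noted that gravity acts on the fluid only at Newtonian order in this scheme, and suggested an extension to the first post-Newtonian (1PN) order. Neither work bounds the difference from a solution of Einstein's equations.

In this work we give such an extension and prove an error bound for it. The matter is treated exactly. Gravity is correct to 1PN order and, at the same time, to first order in $G$ at all velocities, that is, to first post-Minkowskian (1PM) order. We retain the transverse-tracefree (TT) part of the metric and make no action-at-a-distance assumption for it.

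The ingredients of the system have a long history. The variables are those of the conformally flat scheme (Wilson, Mathews & Marronetti 1996; Isenberg 2008). The TT field enters as in the Arnowitt–Deser–Misner (ADM) Hamiltonian approach (Schäfer 1985; Ledvinka, Schäfer & Bičák 2008). Suitable variables are known to make the 1PN field equations linear (Blanchet & Damour 1989; Kol & Smolkin 2008). Schäfer & Gopakumar (2004) replace the TT wave equation by an elliptic one. Cordero-Carrión, Cerdá-Durán & Ibáñez (2012) evolve the TT field without its reaction on the fluid, within the exact scheme of Bonazzola et al. (2004). The closest weak-field system is that of Adamek et al. (2016), which keeps all metric components in the Poisson gauge and allows relativistic particles. The accuracy of these approximations rests on order counting and numerical tests.

Rigorous results treat one limit at a time. Rendall (1994) and Oliynyk (2007, 2009) established the Newtonian limit and the 1PN expansion as $c\to\infty$ at fixed $G$. Damour & Schmidt (1990) justified perturbation expansions at fixed $c$. Our main result, Theorem 2, covers both limits and everything between them with one constant. We know of no earlier bound of this kind.

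Section 2 summarizes the system and the results. Section 3 derives its consistency with Einstein's equations, and Section 4 proves the error bound. Section 5 applies a gauge-invariant test to this and earlier schemes. Appendices A and B contain the gas equations and the exact gravitational equations used in the proof. For numerical work the complete set is Equations (2)–(11).

## 2. Special relativistic hydrodynamics with post-Newtonian gravitation: summary

We measure length, density and velocity in units of the size $\ell$, density $\varrho_0$ and speed $v_0$ of the system. Here $v_0$ is the largest of the flow, sound and free-fall speeds, so the unit of time is the dynamical time. There are two parameters,

$$
\lambda=\frac{v_0}{c},\qquad \epsilon=\frac{G\varrho_0\ell^2}{c^2},\qquad 0<\epsilon\le\lambda^2\le1 . \tag{1}
$$

In these units $c=1/\lambda$ and $G=\epsilon/\lambda^2$. Only $\epsilon$ is assumed to be small.

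The metric is

$$
ds^2=-N^2c^2dt^2+\gamma_{ij}(dx^i+\beta^ic\,dt)(dx^j+\beta^jc\,dt), \tag{2}
$$

$$
\gamma_{ij}=\psi^4(\delta_{ij}+h_{ij}),\qquad \psi=1+\tfrac12a,\qquad N\psi=1-\tfrac12b, \tag{3}
$$

with $h_{ii}=0=\partial_jh_{ij}$. We write $\partial_0=\lambda\partial_t$ and $\partial_\perp=\partial_0-\mathcal L_\beta$. The extrinsic curvature is $K_{ij}=-\partial_\perp\gamma_{ij}/(2N)$, with trace $K$. The connection and Ricci tensor of $\gamma_{ij}$ are $D_i$ and $R_{ij}$, and $\gamma=\det\gamma_{ij}$.

Normal observers measure the energy density $c^2E$, the momentum density $J_i$, and the stress $S_{ij}$ with trace $S$. The fluid has rest-mass density $\bar\varrho$, velocity $v^i$ and Lorentz factor $W$. The mass, energy and momentum equations are the exact conservation laws in the metric (2):

$$
\partial_t(\sqrt\gamma\,\bar\varrho W)+\partial_j\big[\sqrt\gamma\,\bar\varrho W(Nv^j-c\beta^j)\big]=0, \tag{4}
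$$

$$
\partial_t(\sqrt\gamma E)+\partial_j\big[\sqrt\gamma(NJ^j-c\beta^jE)\big]=\sqrt\gamma\,\big(\lambda NK_{jk}S^{jk}-J^j\partial_jN\big), \tag{5}
$$

$$
\partial_t(\sqrt\gamma J_i)+\partial_j\big[\sqrt\gamma(NS^j_i-c\beta^jJ_i)\big]=\sqrt\gamma\,\big(-c^2E\,\partial_iN+cJ_j\partial_i\beta^j+\tfrac12NS^{jk}\partial_i\gamma_{jk}\big). \tag{6}
$$

They are supplemented by constitutive relations, and by Maxwell's equations if needed. With the sources

$$
\sigma=\sqrt\gamma\,E/\psi,\qquad \sigma_i=\sqrt\gamma\,J_i,\qquad \sigma_{ij}=N\sqrt\gamma\,\psi^4S^{ij}, \tag{7}
$$

the gravitational equations are

$$
\Delta a=-4\pi\epsilon\,\sigma, \tag{8}
$$

$$
\Delta b=-4\pi\epsilon\big[N\sigma+2\lambda^2\psi^{-1}(\delta_{ij}+h_{ij})\sigma_{ij}\big], \tag{9}
$$

$$
\Delta\beta_i+\tfrac13\partial_i\partial_j\beta_j=16\pi\epsilon\lambda\,\sigma_i, \tag{10}
$$

$$
(\partial_0^2-\Delta)h_{ij}=16\pi\epsilon\lambda^2\sigma_{ij}^{\rm TT}. \tag{11}
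$$

The Laplacian and the TT projection are flat. The indices of $\beta$, $h$ and $\sigma$ are moved with $\delta_{ij}$, and all others with $\gamma_{ij}$. The bracket in Equation (9) equals $N\sqrt\gamma(E+2\lambda^2S)/\psi$. At $\epsilon=0$ with $h_{ij}=0$ the system is special relativistic hydrodynamics.

To state the accuracy we use three spaces on $\mathbb R^3$:

- $H^k$ is the usual Sobolev space.
- $X^k$ consists of the functions $f\in L^6$ with norm $\|\nabla f\|_{H^{k-1}}<\infty$. It holds the potentials and allows $1/r$ decay.
- $Y^k=H^k\cap\dot H^{-1}$ holds the sources.

A solution on $0\le t\le T$ with potentials in $X^{m+1}$ is called *regular*, of order $m\ge4$ and with bound $\Lambda$, if

$$
\begin{aligned}
\|(\sigma,\sigma_i,\sigma_{ij})\|_{Y^m}+\|\partial_t(\sigma,\sigma_i,\sigma_{ij})\|_{Y^{m-1}}&\le\Lambda,\\
\|h(0)\|_{X^{m+1}}+\|\partial_0h(0)\|_{H^m}&\le\Lambda\epsilon\lambda^2 .
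\end{aligned} \tag{12}
$$

The second line excludes initial waves stronger than those the matter produces, and it allows vanishing data. We write $f=O_X(\eta)$ if the $X$ norm of $f$ is at most $C\eta$ on $[0,T]$, and likewise for $H$ and $Y$. **No constant depends on $\epsilon$ or $\lambda$.** Finally, let

$$
A_{ij}=\tfrac12\big[(L\beta)_{ij}-\partial_0h_{ij}\big],\qquad (L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\tfrac23\delta_{ij}\partial_k\beta_k, \tag{13}
$$

and $\Sigma_{ij}=\lambda^2S_{ij}+\frac12(E-\lambda^2S)\gamma_{ij}$.

**Theorem 1 (general matter).** *For $\epsilon\le\epsilon_0(m,\Lambda,T)$, every regular solution satisfies, in $X^m$, $H^{m-1}$ and $Y^{m-1}$,*

$$
\partial_\perp\gamma_{ij}+2NA_{ij}=O_X(\epsilon^2\lambda),\qquad \gamma^{ij}A_{ij}=O_H(\epsilon^2\lambda^3), \tag{14}
$$

$$
R-A_{ij}A^{ij}-16\pi\epsilon E=O_Y(\epsilon^2\lambda^2), \tag{15}
$$

$$
D_jA^j_i-8\pi\epsilon\lambda J_i=O_Y(\epsilon^2\lambda), \tag{16}
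$$

$$
D^iD_iN-N\big[A_{ij}A^{ij}+4\pi\epsilon(E+\lambda^2S)\big]=O_Y(\epsilon^2\lambda^2), \tag{17}
$$

$$
\begin{aligned}
P_{ij}&\equiv\partial_\perp A_{ij}+D_iD_jN-N\big(R_{ij}-2A_{ik}A^k_j-8\pi\epsilon\Sigma_{ij}\big)\\
&=2(\partial_ia\,\partial_ja)^{\rm TT}+O_H(\epsilon^2\lambda^2).
\end{aligned} \tag{18}
$$

With vanishing right-hand sides, these are the complete ADM equations in the MS, with $A_{ij}$ as the extrinsic curvature. The explicit term in Equation (18) is $O_Y(\epsilon^2)$.

Small residuals do not by themselves imply a small error. In our units the lapse acts on the fluid with a factor $c^2$, and the gravitational field evolves at a rate $c$.

We bound the error for an ideal gas of adiabatic index $1+2/q$, with integer $q\ge2$. This includes the indices $5/3$ and $4/3$. Following Makino (1986), we write

$$
p=\frac{w^{q+2}}{q+2},\qquad \bar\varrho=e^{-\varsigma}w^q,\qquad U=(w,u_i,\varsigma), \tag{19}
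$$

where $w\ge0$, $u_i=W\gamma_{ij}v^j$, and $\varsigma$ is proportional to the specific entropy. Vacuum regions are allowed. For the gas, regularity also includes $\|U\|_{H^m}+\|\partial_tU\|_{H^{m-1}}\le\Lambda$.

**Theorem 2 (error bound).** *Fix $q\ge2$, $s\ge6$ and $m=s+3$, and let $\epsilon,\lambda$ obey Equation (1).*

*(i) Suppose that $\|U(0)\|_{H^m}\le\Lambda_0$ and that the second line of Equation (12) holds with $\Lambda_0$. There are $T,\Lambda,\epsilon_0>0$, depending only on $q,s,\Lambda_0$, such that a regular solution with bound $\Lambda$ exists on $[0,T]$ whenever $\epsilon\le\epsilon_0$.*

*(ii) For any $T$ and $\Lambda$ there are $\epsilon_0$ and $C$, depending only on $q,s,T,\Lambda$, with the following property. Let $\epsilon\le\epsilon_0$, and let hats denote a regular solution on $[0,T]$ with bound $\Lambda$. Then the Einstein–Euler equations have an exact solution on $[0,T]\times\mathbb R^3$ in the MS, with the same initial $U$ and initial conformal three-metric, such that*

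$$
\|U-\hat U\|_{H^s}+\|\gamma_{ij}-\hat\gamma_{ij}\|_{X^{s+1}}+c\,\|\beta-\hat\beta\|_{X^{s+2}}+c^2\|N-\hat N\|_{X^{s+2}}\le C\epsilon^2 . \tag{20}
$$

### 2.1. Fast-motion limit

At first order the potentials of HN are $\Psi=c^2a$, $\Phi=c^2(a+b)/2$ and $\chi_i=-\beta_i$. For dust, Equations (4)–(6) give

$$
\frac{du_i}{dt}=W\Big(\partial_i\Phi+\frac{v^2}{c^2}\partial_i\Psi+c\,v^j\partial_i\beta_j+\tfrac12v^jv^k\partial_ih_{jk}\Big). \tag{21}
$$

The four terms have sizes $\epsilon/\lambda^2$, $\epsilon$, $\epsilon$ and $\epsilon\lambda^2$. They are all comparable when $\lambda\sim1$. The last two are absent even from the more general equations of HN. At fixed $\lambda$, Theorem 2 gives an error $O(G^2)$, which is 1PM accuracy.

### 2.2. Slow-motion limit

For a gravitationally bound system $\epsilon\sim\lambda^2$, and Theorem 2 gives an error $O(c^{-4})$, which is 1PN accuracy. The table lists the leading omitted acceleration in each scheme. The first four entries follow from order counting.

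| Scheme | Omitted acceleration |
|---|---|
| HN, NHB | $\epsilon$ |
| 1PM | $\epsilon^2/\lambda^2$ |
| 1PN | $\lambda^4$ |
| Conformally flat | $\epsilon\lambda^2$ |
| Equations (2)–(11) | $\epsilon^2$ |

The last entry is the smallest throughout the range (1). It is much smaller than all the others when $\epsilon\ll\lambda^2\ll1$.

### 2.3. Static limit

A static spherical star in isotropic coordinates has $\beta^i=0=h_{ij}$. Equations (8) and (9) are then the exact energy constraint and lapse equation; see Equation (30). Equation (11) also holds, because a decaying spherical TT tensor vanishes. Every Tolman–Oppenheimer–Volkoff star is therefore an exact solution, whatever its compactness.

HN found that the term $3p/c^2$ is missing from their static Poisson equation in the zero-shear gauge, and left this unexplained. In that gauge the lapse equation contains $\partial_t\kappa$, where $\kappa=-12\pi Gc^{-2}\Delta^{-1}\nabla\cdot\mathbf J$. Their equation follows if $\partial_t\mathbf J$ is evaluated with the pressure force but without the gravitational force. In equilibrium these two forces cancel. Keeping both gives $\partial_t\kappa=0$ and restores $3p/c^2$.

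## 3. Derivation

Here we prove Theorem 1. For $k\ge2$ we have $Y^k\subset H^k\subset X^k\subset L^\infty$ and

$$
X^k\!\cdot X^k\subset X^k,\qquad X^k\!\cdot H^k\subset H^k,\qquad X^k\!\cdot Y^k\subset Y^k,\qquad H^k\!\cdot H^k\subset Y^k, \tag{22}
$$

$$
\nabla:X^{k+1}\to H^k,\qquad \nabla:H^{k+1}\to Y^k,\qquad \Delta^{-1}:Y^k\to X^{k+2}. \tag{23}
$$

The first two products are standard. The third follows by duality from $\|\nabla(fg)\|_2\le(\|f\|_\infty+C\|\nabla f\|_3)\|\nabla g\|_2$. The fourth follows from $L^1\cap L^2\subset L^{6/5}\subset\dot H^{-1}$. Smooth functions of bounded fields obey the corresponding Moser estimates. The operator in Equation (10) has an inverse that maps like $\Delta^{-1}$, and the TT projection is bounded on all three spaces.

For the wave equation, subtract the instantaneous solution $h^*=-16\pi\epsilon\lambda^2\Delta^{-1}\sigma^{\rm TT}$, as Oliynyk (2007) does for the Newtonian potential. Equation (11) gives

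$$
\frac{d}{dt}\Big(\|\nabla(h-h^*)\|^2_{H^m}+\|\partial_0h\|^2_{H^m}\Big)=-2\big\langle\nabla(h-h^*),\nabla\partial_th^*\big\rangle_{H^m}.
$$

No factor $c$ appears. With $I(t)=\|h\|_{X^{m+1}}+\|\partial_0h\|_{H^m}$ we obtain

$$
I(t)\le CI(0)+C\epsilon\lambda^2\Big(\|\sigma_{ij}(0)\|_{Y^{m-1}}+\int_0^t\|\partial_t\sigma_{ij}\|_{Y^{m-1}}dt'\Big). \tag{24}
$$

Equation (9) is linear in $b$, and its operator is $\Delta+O(\epsilon)$. Equations (8)–(12) and $\epsilon\le\lambda^2$ therefore give

$$
\begin{aligned}
&a,\ b,\ \partial_ta=O_X(\epsilon),\qquad \beta,\ \partial_t\beta=O_X(\epsilon\lambda),\\
&h,\ b-a,\ N-1+a=O_X(\epsilon\lambda^2),\qquad \partial_0h=O_H(\epsilon\lambda^2).
\end{aligned} \tag{25}
$$

The orders are $m+2$ for $a$, $b$ and $\beta$, $m+1$ for their time derivatives and for $h$, and $m$ for $\partial_0h$. It follows that $A_{ij}=O_H(\epsilon\lambda)$, $\partial_0A_{ij}=O_H(\epsilon\lambda^2)$ and $K_{ij}=O_X(\epsilon\lambda)$.

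### 3.1. Conservation equations

Inserting Equation (25) in Equations (5) and (6), we find

$$
\partial_t\sigma+\partial_i\sigma_i=O_Y(\epsilon), \tag{26}
$$

$$
\partial_t\sigma_i+\partial_j\sigma_{ij}=c^2\sigma\,\partial_ia+O_Y(\epsilon). \tag{27}
$$

Equations (8) and (10) give $\Delta(3\partial_0a-\partial_i\beta_i)=-12\pi\epsilon\lambda(\partial_t\sigma+\partial_i\sigma_i)$. Hence

$$
3\partial_0a-\partial_i\beta_i=O_X(\epsilon^2\lambda). \tag{28}
$$

For finite total mass the system conserves

$$
\mathcal M=\int\sqrt\gamma\,(NE-\lambda\beta^iJ_i)\,d^3x+\frac1{64\pi\epsilon}\int\Big(8\nabla a\cdot\nabla b-|L\beta|^2+|\partial_0h|^2+|\nabla h|^2\Big)d^3x \tag{29}
$$

exactly. Indeed, by Equations (5) and (6) the time derivative of the first integral is

$$
\int\sqrt\gamma\,\big(E\,\partial_tN-\lambda J_i\partial_t\beta^i-\tfrac12\lambda^2NS^{ij}\partial_t\gamma_{ij}\big)d^3x .
$$

By Equations (3) and (7)–(11) this equals

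$$
\frac1{32\pi\epsilon}\int\Big[4\Delta a\,\partial_tb+4\Delta b\,\partial_ta-2\partial_j(L\beta)_{ij}\partial_t\beta_i-(\partial_0^2h_{ij}-\Delta h_{ij})\partial_th_{ij}\Big]d^3x .
$$

After integration by parts it cancels the derivative of the second term in Equation (29).

### 3.2. Einstein's equations in the MS

*Extrinsic curvature.* Products of two small fields in $\partial_\perp\gamma_{ij}+2NA_{ij}$ are $O_X(\epsilon^2\lambda)$. The linear terms add up to $\frac23\delta_{ij}(3\partial_0a-\partial_k\beta_k)$, which is controlled by Equation (28). Since $A_{ii}=0$, the trace $\gamma^{ij}A_{ij}$ is of order $hA$. This proves Equation (14).

*Momentum constraint.* We have $\partial_jA_{ij}=8\pi\epsilon\lambda\sigma_i$ exactly. Restoring the metric factors and the connection changes each side by $O_Y(\epsilon^2\lambda)$. This proves Equation (16).

*Energy constraint and lapse equation.* Let a tilde refer to the metric $\delta_{ij}+h_{ij}$. The exact conformal identities are

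$$
R=\psi^{-4}\tilde R-8\psi^{-5}\tilde\Delta\psi,\qquad D^iD_iN=\psi^{-5}\big[\tilde\Delta(N\psi)-N\tilde\Delta\psi\big]. \tag{30}
$$

Because $h_{ij}$ is TT, both $\tilde R$ and $\sqrt\gamma/\psi^6-1$ are quadratic in $h$. The quantities $(\tilde\Delta-\Delta)a$, $(\tilde\Delta-\Delta)b$ and $A_{ij}A^{ij}$ are $O_Y(\epsilon^2\lambda^2)$. To this accuracy Equations (8) and (9) give

$$
R=16\pi\epsilon E,\qquad D^iD_iN=2\pi\epsilon N(E+2\lambda^2S)+2\pi\epsilon NE .
$$

This proves Equations (15) and (17). No term built from $a$ and $b$ alone has been dropped, which is why the variables (3) give 1PN accuracy.

*Propagation equation.* Let $\simeq$ denote equality up to $O_H(\epsilon^2\lambda^2)$. We may drop $\mathcal L_\beta A$, terms quadratic in $A$, and any product of $h$ with another small quantity. By Equations (15) and (17),

$$
\gamma^{ij}P_{ij}\simeq4\pi\epsilon N\big[(E+\lambda^2S)-4E+(3E-\lambda^2S)\big]=0 .
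$$

Thus the flat trace $P_{ii}\simeq0$ as well.

Let TF denote the flat tracefree part. For $h=0$ we have

$$
\begin{aligned}
R_{ij}^{\rm TF}&=\big(-2\psi^{-1}\partial_i\partial_j\psi+6\psi^{-2}\partial_i\psi\,\partial_j\psi\big)^{\rm TF},\\
(D_iD_jN)^{\rm TF}&=\big(\partial_i\partial_jN-4\psi^{-1}\partial_{(i}\psi\,\partial_{j)}N\big)^{\rm TF}.
\end{aligned}
$$

These combine into

$$
(D_iD_jN-NR_{ij})^{\rm TF}=\psi^{-2}\big(\partial_i\partial_j\omega+2\partial_{(i}a\,\partial_{j)}b\big)^{\rm TF}, \tag{31}
$$

where $\omega=N\psi^2-1=\frac12(a-b)-\frac14ab=O_X(\epsilon\lambda^2)$. The field $h$ adds $-\frac12\Delta h_{ij}$ to $R_{ij}$. Using Equation (11), we obtain $P_{ij}\simeq Q_{ij}$ with

$$
Q_{ij}=\tfrac12(L\partial_0\beta)_{ij}-8\pi\epsilon\lambda^2\sigma_{ij}^{\rm TT}+\big(\partial_i\partial_j\omega+2\partial_ia\,\partial_ja+8\pi\epsilon\lambda^2\sigma_{ij}\big)^{\rm TF}. \tag{32}
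$$

The TT part of $Q_{ij}$ is $2(\partial_ia\,\partial_ja)^{\rm TT}$. Its remaining part is determined by its divergence, which by Equation (10) is

$$
\partial_jQ_{ij}=8\pi\epsilon\lambda^2(\partial_t\sigma_i+\partial_j\sigma_{ij})+2\Delta a\,\partial_ia+\tfrac23\partial_i\Big(\Delta\omega+\tfrac12|\nabla a|^2-4\pi\epsilon\lambda^2\sigma_{kk}\Big).
$$

By Equations (27) and (8), the first two terms cancel up to $O_Y(\epsilon^2\lambda^2)$. Equations (8) and (9) give exactly

$$
\Delta\omega=4\pi\epsilon\lambda^2(\delta_{ij}+h_{ij})\sigma_{ij}-\tfrac12\nabla a\cdot\nabla b, \tag{33}
$$

so the last term is also $O_Y(\epsilon^2\lambda^2)$. Write $Q=Q^{\rm TT}+L\xi$. Equation (23) then gives $L\xi=O_H(\epsilon^2\lambda^2)$. This proves Equation (18) and completes the proof of Theorem 1.

## 4. Comparison with exact solutions

Part (i) of Theorem 2 is proved in Appendix A. Here we prove part (ii). Hats denote the given regular solution, and $a$ and $A_{ij}$ continue to refer to it.

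### 4.1. Initial data

At $t=0$ we keep $U=\hat U$ and set $\gamma_{ij}=(1+\theta)^4\hat\gamma_{ij}$. We take $K_{ij}$ to be the $\hat\gamma$-tracefree part of $A_{ij}+(L\zeta)_{ij}$, so the initial slice is maximal. The constraints take the form

$$
\Delta\theta=\mathcal G(\theta,\zeta),\qquad \partial_j(L\zeta)_{ij}=\mathcal G_i(\theta,\zeta).
$$

By Equations (14)–(16), the right-hand sides are $O_Y(\epsilon^2\lambda)$ at $\theta=\zeta=0$. In every other term, $\theta$, $\zeta$ or one of their derivatives multiplies another small field or $\epsilon$ times a source. The right-hand sides therefore map the ball of radius $\epsilon$ in $X^{m+1}$ to $Y^{m-1}$ with Lipschitz constant $O(\epsilon)$. The contraction principle gives exact data with

$$
\theta,\ \zeta=O_X(\epsilon^2\lambda). \tag{34}
$$

### 4.2. Spatial gauge and residuals

We fix the spatial coordinates of the exact solution relative to a reference metric $\bar\gamma_{ij}$, defined by

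$$
\bar\gamma_{ij}(0)=\gamma_{ij}(0),\qquad \partial_0\bar\gamma_{ij}=\partial_i\hat\beta_j+\partial_j\hat\beta_i-2A_{ij}. \tag{35}
$$

We use $\bar\gamma$ because $\partial_t\bar\gamma$ is square integrable, whereas $\partial_t\hat\gamma$ may decay only like $1/r$. By Equations (14) and (34), the difference $e=\bar\gamma-\hat\gamma$ and its derivative $\partial_te$ are $O(\epsilon^2)$ in $X^m$.

The exact equations in this gauge are Equations (B4)–(B7), together with the gas equations. Appendix B shows that our data generate a local solution with $K=0$ that satisfies all of Einstein's equations. We must continue it to time $T$ and estimate it.

First insert $(\bar\gamma,A,\hat N,\hat\beta,\hat U)$ in Equations (B4)–(B7). The residuals, in spaces of order at least $m-2=s+1$, are as follows.

- In Equation (B4) the residual is $O_H(\epsilon^2\lambda)$. By Equation (35) only products of small fields remain.
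- In Equation (B6) it is $O_Y(\epsilon^2\lambda^2)$. This follows from Equation (17), since replacing $\hat\gamma$ by $\bar\gamma$ costs $O_Y(\epsilon^3)$.
- In Equation (B7) it is $O_Y(\epsilon^2\lambda)$. By Equation (B8) the left-hand side is $2\partial_jA_{ij}+O_Y(\epsilon^2\lambda)$, and $2\partial_jA_{ij}=16\pi\epsilon\lambda\hat\sigma_i$.
- In Equation (B5) it is $r_{ij}+O_H(\epsilon^2\lambda^2)$, by Equation (18).

In the last item,

$$
r_{ij}=2(\partial_ia\,\partial_ja)^{\rm TT}-R^{(1)}_{ij}[e],\qquad r,\ \partial_tr=O_Y(\epsilon^2), \tag{36}
$$

where $R^{(1)}_{ij}$ is the Ricci tensor linearized about flat space. A direct estimate of the effect of $r$ would lose a factor $c$. We avoid the loss by using the bound on $\partial_tr$.

### 4.3. Lapse and shift

Define $\delta\gamma=\gamma_{ij}-\bar\gamma_{ij}$, $\delta K=K_{ij}-A_{ij}$, $\delta N=N-\hat N$, $\delta\beta=\beta-\hat\beta$ and $\delta U=U-\hat U$. Let

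$$
\mathcal D=\|\delta\gamma\|_{X^{s+1}}+\|\delta K\|_{H^s}+\|\delta U\|_{H^s}. \tag{37}
$$

Initially $\mathcal D\le C\epsilon^2\lambda$. We work on the maximal interval on which $\mathcal D\le\epsilon\lambda$. There $\gamma_{ij}-\delta_{ij}=O_X(\epsilon)$, $K_{ij}=O_H(\epsilon\lambda)$ and $U=O_H(1)$.

By Equation (22), the operators acting on $N$ and $\beta$ in Equations (B6) and (B7) differ from $\Delta$ by $O(\epsilon)$ as maps $X^{s+2}\to Y^s$. Subtract the equations obeyed by the reference fields. Apart from these operators and the residuals, each term is a difference multiplied by a field of size $O(\epsilon)$, or $\epsilon$ times a difference of sources. The sources contain the factor $w^2$, so their differences are $O_Y(\mathcal D)$. Solving first for the lapse and then for the shift gives

$$
\|\delta N\|_{X^{s+2}}\le C(\epsilon\mathcal D+\epsilon^2\lambda^2),\qquad \|\delta\beta\|_{X^{s+2}}\le C(\epsilon\mathcal D+\epsilon^2\lambda). \tag{38}
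$$

Since $c^2\epsilon\le1$, both $c^2\delta N$ and $c\,\delta\beta$ are $O_X(\mathcal D+\epsilon^2)$.

### 4.4. Evolution

Subtract the reference equations from Equations (B4) and (B5). Using Equations (38) and (B9), we find

$$
\begin{aligned}
\partial_\perp\delta\gamma&=-2N\delta K+O_X(\epsilon\mathcal D+\epsilon^2\lambda),\\
\partial_\perp\delta K&=-\tfrac12N\gamma^{kl}\partial_k\partial_l\delta\gamma-r+O_H(\epsilon\mathcal D+\epsilon^2\lambda),
\end{aligned}
$$

in $X^{s+1}$ and $H^s$ respectively. The highest derivatives in the remainders are $\partial\delta\beta$ in the first line and $\partial^2\delta N$ in the second. Equation (38) controls both.

Now set $\phi=-2\Delta^{-1}r$ and $f=\delta\gamma-\phi$. By Equation (36), $\phi$ and $\partial_t\phi$ are $O(\epsilon^2)$ in $X^{s+3}$. The term $r$ then cancels up to $O_H(\epsilon^3)$. Multiplying by $c$ and writing $d_t=\partial_t-c\beta^k\partial_k$, we obtain

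$$
d_tf=-2cN\delta K+O_X(\mathcal D+\epsilon^2), \tag{39}
$$

$$
d_t\delta K=-\tfrac12cN\gamma^{kl}\partial_k\partial_lf+O_H(\mathcal D+\epsilon^2). \tag{40}
$$

The gas equations have the symmetric form (A5). The metric enters them only through

$$
\gamma_{ij},\quad \partial\gamma_{ij},\quad N,\quad c^2\partial N,\quad c\beta,\quad c\,\partial\beta,\quad \lambda K_{ij},\quad cK .
$$

These quantities are bounded. Each differs between the two solutions by $O(\mathcal D+\epsilon^2)$ in $X^s$, and $\partial\gamma$, $c^2\partial N$ and $c\,\partial\beta$ do so in $H^s$. For the last entry, $K=0$ in the exact solution and $c\hat K=O_X(\epsilon^2)$ by Equation (14). The extrinsic curvature terms are multiplied by $w\in H^s$. Therefore

$$
B^0\partial_t\delta U+B^j\partial_j\delta U=O_H(\mathcal D+\epsilon^2), \tag{41}
$$

with the matrices evaluated on the exact solution. They are symmetric, $B^0$ is uniformly positive, and $\partial_tB^0$ and $\partial_jB^j$ are bounded.

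Consider the energy

$$
\mathcal E=\sum_{|\alpha|\le s}\int\Big(4|\partial^\alpha\delta K|^2+\gamma^{kl}\,\partial_k\partial^\alpha f\cdot\partial_l\partial^\alpha f+\partial^\alpha\delta U\cdot B^0\partial^\alpha\delta U\Big)d^3x, \tag{42}
$$

where tensor indices are summed with $\delta_{ij}$. We have $\mathcal D\le C(\mathcal E^{1/2}+\epsilon^2)$ and $\mathcal E(0)\le C\epsilon^4$.

In $d\mathcal E/dt$ the principal terms of Equations (39) and (40), which carry the factor $c$, cancel after one integration by parts. In every remaining term with a factor $c$, a derivative falls on $N$, $\beta$ or $\gamma^{kl}$. Such terms are bounded by $Cc\epsilon\,\mathcal E\le C\mathcal E$. The derivative $\partial_t\gamma^{kl}$ is $O(\epsilon)$, and Equation (41) obeys the standard symmetric hyperbolic estimate. Thus

$$
\frac{d\mathcal E}{dt}\le C(\mathcal E+\epsilon^4).
$$

Gronwall's inequality gives $\mathcal D\le C\epsilon^2$.

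Since $\epsilon/\lambda\le\epsilon^{1/2}$, this bound is below $\frac12\epsilon\lambda$ when $\epsilon_0$ is small. The assumption $\mathcal D\le\epsilon\lambda$ therefore persists, and the exact solution continues to $t=T$. Equation (38) and $e=O_X(\epsilon^2)$ now give Equation (20). This completes the proof of Theorem 2(ii).

## 5. A gauge-invariant test

The following calculation is independent of the two theorems. We set $c=1$, restore $G$, and work to first order in $G$.

Consider a dust cloud in uniform motion with velocity $\mathbf v$, and let its fields depend on $\mathbf x-\mathbf vt$. The rate of gravitational compression along the flow,

$$
\mathcal Q=\frac{d^2\ln\bar\varrho}{d\tau^2},
$$

is a scalar that vanishes at $G=0$. It is therefore gauge invariant at first order. For geodesic flow the Raychaudhuri equation gives $\mathcal Q=R_{\mu\nu}u^\mu u^\nu$ at this order. In Einstein's theory $\mathcal Q=4\pi G\bar\varrho$ for every $\mathbf v$.

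For a metric perturbation $\delta g_{\mu\nu}$ that moves with the cloud,

$$
\mathcal Q=-\tfrac12\big[\Delta-(\mathbf v\cdot\nabla)^2\big]\delta g_{\mu\nu}u^\mu u^\nu,\qquad \delta g_{\mu\nu}u^\mu u^\nu=W^2\big(a+b+2av^2+2\beta_iv^i+h_{ij}v^iv^j\big).
$$

Let $z$ be the cosine of the angle between $\mathbf v$ and the wave vector $\mathbf k$. With $E=W^2\bar\varrho$, Equations (8)–(11) give, in units of $4\pi GE/k^2$,

$$
a=1,\qquad b=1+2v^2,\qquad \beta_iv^i=-v^2(4-z^2),\qquad h_{ij}v^iv^j=\frac{2v^4(1-z^2)^2}{1-v^2z^2}.
$$

Hence, for each Fourier mode,

$$
\frac{\mathcal Q}{4\pi G\bar\varrho}=W^4\Big[(1-v^2z^2)(1-2v^2+v^2z^2)+v^4(1-z^2)^2\Big]=1 . \tag{43}
$$

The second term in the bracket is the contribution of $h_{ij}$. The conformally flat scheme omits it. Replacing Equation (11) by a Poisson equation multiplies it by $1-v^2z^2$. At the center of a cloud that is spherical in the laboratory frame we average over $z$, using $\langle(1-z^2)^2\rangle=8/15$ and $\langle z^2(1-z^2)^2\rangle=8/105$.

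In the flat-space schemes, the continuity equation and a comoving acceleration $d\mathbf v/dt$ give $\mathcal Q=-W^2\nabla\cdot(d\mathbf v/dt)$. For dust, the main equations of HN are

$$
\frac{d\mathbf v}{dt}=\nabla\Phi,\qquad \Delta\Phi=-4\pi G\bar\varrho\,(2W^2-1).
$$

Those of NHB, in the same sign convention, are

$$
\frac{d\mathbf v}{dt}=W^{-2}(\nabla\Phi-\mathbf v\,\mathbf v\cdot\nabla\Phi),\qquad \Delta\Phi=-4\pi G\bar\varrho .
$$

The results at the center are:

| Scheme | $\mathcal Q/(4\pi G\bar\varrho)$ | At $W=2$ |
|---|---|---|
| Einstein; Equations (2)–(11) | $1$ | $1$ |
| HN | $W^2(2W^2-1)$ | $28$ |
| NHB | $1-\frac13v^2$ | $0.75$ |
| Conformally flat | $1-\frac8{15}(W^2-1)^2$ | $-3.8$ |
| Poisson equation for $h_{ij}$ | $1-\frac8{105}v^2(W^2-1)^2$ | $0.49$ |

Each of the last four schemes is thus in error at first order in $G$, in a quantity that no change of gauge can alter. In the conformally flat scheme the self-gravity of the cloud is repulsive at its center for $W\gtrsim1.54$.

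## 6. Discussion

Equations (2)–(11) couple fully relativistic matter to weak gravity with an error quadratic in the compactness. The gravitational acceleration is of order $\epsilon/\lambda^2$, so the error relative to that scale is $O(\epsilon\lambda^2)$. This tends to zero with $\epsilon$ even in a relativistic flow, where the relative error of the earlier Poisson-type schemes remains of order unity. One system serves for both the slow and the fast regimes, and its field equations need only flat Poisson and wave solvers.

The result has the following limits.

1. The constant in Equation (20) depends on the time interval and on the bound $\Lambda$, and hence on the largest Lorentz factor. Shocks are not covered.
2. Theorem 2 concerns an ideal gas that is smooth in the variables (19). For magnetized or viscous matter we have proved only the residual bounds of Theorem 1.
3. Equation (11) omits the gravitational stress that appears in Equation (18). This is within the stated error for the fluid, but $h_{ij}$ is not the correct waveform of a slow, gravitationally bound source.
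4. For such sources, higher post-Newtonian schemes are formally more accurate than ours. They do not apply to relativistic motion.

## Appendix A. The ideal gas

Let $\vartheta=e^{-\varsigma}+\frac12\lambda^2w^2$ and $W=(1+\lambda^2\gamma^{ij}u_iu_j)^{1/2}$. Then

$$
E=w^q\vartheta W^2-\lambda^2p,\qquad J_i=w^q\vartheta Wu_i,\qquad S_{ij}=w^q\vartheta u_iu_j+p\gamma_{ij}. \tag{A1}
$$

The conservation laws follow from

$$
q\,u^\mu\partial_\mu w+w\nabla_\mu u^\mu=0,\qquad \vartheta\,u^\mu\nabla_\mu u_i+w(\partial_iw+\lambda^2u_iu^\mu\partial_\mu w)=0,\qquad u^\mu\partial_\mu\varsigma=0,
$$

with $u^\mu u_\mu=-c^2$, and are equivalent to these where $w>0$. We impose the latter equations everywhere. They preserve the sign of $w$.

With $d_t=\partial_t-c\beta^j\partial_j$ and $d/dt=d_t+Nv^j\partial_j$, they read $d\varsigma/dt=0$ and

$$
qW\frac{dw}{dt}+w\big(\lambda^2v^jd_tu_j+N\gamma^{jk}\partial_ju_k\big)=-wF, \tag{A2}
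$$

$$
\vartheta W\frac{du_i}{dt}+w\Big(N\partial_iw+\lambda^2Wu_i\frac{dw}{dt}\Big)=\vartheta F_i, \tag{A3}
$$

where

$$
\begin{aligned}
F&=Wv^j\partial_jN-N\gamma^{jk}\Gamma^l_{jk}u_l-\lambda v^ju_k\partial_j\beta^k+NW(\lambda K_{jk}v^jv^k-cK),\\
F_i&=-c^2W^2\partial_iN+cWu_j\partial_i\beta^j-\tfrac12Nu_ju_k\partial_i\gamma^{jk}.
\end{aligned} \tag{A4}
$$

Contract Equation (A3) with $M^{ji}=\gamma^{ji}-\lambda^2v^jv^i$. Since $M^{ji}u_i=v^j/W$, the terms with derivatives of $w$ become $w(\lambda^2v^jd_tw+N\gamma^{jk}\partial_kw)$. These match the cross terms in Equation (A2). The system is therefore symmetric:

$$
B^0\partial_tU+B^j\partial_jU=\mathcal F,\qquad B^0=\begin{pmatrix}qW&\lambda^2wv^j&0\\ \lambda^2wv^i&\vartheta WM^{ij}&0\\0&0&1\end{pmatrix}. \tag{A5}
$$

The Schur complement of the middle block has the entry $W(q\vartheta-\lambda^4w^2v^2)/\vartheta\ge qWe^{-\varsigma}/\vartheta$. Thus $B^0$ is uniformly positive for bounded $U$ and $0<\lambda\le1$.

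We use the classical local theory of hyperbolic systems (Kato 1975; Majda 1984), applied with elliptic equations for the coefficients as in Andersson & Moncrief (2003). Consider a symmetric hyperbolic system coupled to wave equations. Suppose its coefficients and sources are Lipschitz functions of the unknowns, on an open set, in the norms of orders $k\ge4$ and $k-1$. The usual iteration is bounded at order $k$ and contracts at order $k-1$. It gives a unique local solution, which continues while it stays bounded and away from the boundary of the set.

*Proof of Theorem 2(i).* Let $\mathcal N=\|U\|_{H^m}+I/(\epsilon\lambda^2)$, with $I$ as in Equation (24). Assume $\mathcal N\le\mathcal R$ and $\epsilon\le\epsilon_0(\mathcal R)$.

The sources are smooth functions of $(U,a,b,h)$ containing the factor $w^2$, so they lie in $Y^m$. The contraction principle solves Equations (8)–(10) for $a,b=O_X(\epsilon)$ and $\beta=O_X(\epsilon\lambda)$. These lie in $X^{m+2}$ and are Lipschitz in $(U,h)$.

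Equation (A5) contains $\partial_ta$ through $K_{ij}$. It gives $\partial_tU$ as an affine function of $\partial_ta$ with bounded coefficients. Inserting this in the time derivative of Equation (8) gives

$$
\big[\Delta+O(\epsilon)\big]\partial_ta=O_Y(\epsilon).
$$

This determines $\partial_ta\in X^{m+1}$ as a Lipschitz function of $(U,h,\partial_0h)$. Equations (A5) and (11) thus form a closed system without loss of derivatives, and the local theory applies.

The quantities $c^2\nabla N$, $c\beta$ and $cK_{ij}$ are bounded by $C(\mathcal R)$, and so is $\partial_tU$ in $H^{m-1}$. Differentiating Equation (9) bounds $\partial_tb$, and hence the time derivatives of all the sources. The energy estimate for Equation (A5), together with Equation (24), gives $\mathcal N(t)\le C_0+C(\mathcal R)t$. Here $C_0$ depends only on $q$, $s$ and $\Lambda_0$. Taking $\mathcal R=2C_0$ and $T=C_0/[2C(\mathcal R)]$ proves the claim.

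## Appendix B. Exact equations in the MS

We use the spatial harmonic gauge of Andersson & Moncrief (2003), with a time-dependent reference metric. To propagate the constraints we use the Z4 system of Bona et al. (2003),

$$
R_{\mu\nu}+2\nabla_{(\mu}Z_{\nu)}=\frac{8\pi G}{c^4}\Big(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\Big).
$$

Let $Z_i$ and $\Theta=NZ^0$ be the spatial and normal parts of $Z$. The $3+1$ form of these equations is

$$
\partial_\perp K_{ij}=-D_iD_jN+N\big[R_{ij}+2D_{(i}Z_{j)}-2K_{ik}K^k_j+(K-2\Theta)K_{ij}-8\pi\epsilon\Sigma_{ij}\big], \tag{B1}
$$

$$
2\partial_\perp\Theta=N\big[R+2D_kZ^k+(K-2\Theta)K-K_{ij}K^{ij}-16\pi\epsilon E\big]-2Z^kD_kN, \tag{B2}
$$

$$
\partial_\perp Z_i=N\big[D_jK^j_i-D_iK+D_i\Theta-2K^j_iZ_j-8\pi\epsilon\lambda J_i\big]-\Theta D_iN. \tag{B3}
$$

If $\nabla^\mu T_{\mu\nu}=0$, the Bianchi identity gives $\Box Z_\mu+R_{\mu\nu}Z^\nu=0$.

Let $\bar\Gamma$ and $\bar D$ be the connection of $\bar\gamma_{ij}$. Define $C^i_{jk}=\Gamma^i_{jk}-\bar\Gamma^i_{jk}$ and $V^i=\gamma^{jk}C^i_{jk}$. The system we solve is

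$$
\partial_\perp\gamma_{ij}=-2NK_{ij}, \tag{B4}
$$

$$
\partial_\perp K_{ij}=-D_iD_jN+N\big[R_{ij}-D_{(i}V_{j)}-2K_{ik}K^k_j-8\pi\epsilon\Sigma_{ij}\big], \tag{B5}
$$

$$
\gamma^{jk}\bar D_j\partial_kN=N\big[K_{ij}K^{ij}+4\pi\epsilon(E+\lambda^2S)\big], \tag{B6}
$$

$$
-\gamma^{jk}\partial_\perp\bar\Gamma^i_{jk}=2K^{ij}\partial_jN-2NK^{jk}C^i_{jk}+16\pi\epsilon\lambda NJ^i, \tag{B7}
$$

together with Equation (A5). Here

$$
\mathcal L_\beta\bar\Gamma^i_{jk}=\partial_j\partial_k\beta^i+\beta^l\partial_l\bar\Gamma^i_{jk}+2\bar\Gamma^i_{l(j}\partial_{k)}\beta^l-\bar\Gamma^l_{jk}\partial_l\beta^i,
$$

so Equation (B7) is elliptic for the shift.

These are the Z4 equations with $Z_i=-\frac12V_i$ and $\Theta=\frac12K$. With this choice Equation (B1) is Equation (B5). Its trace agrees with Equation (B2) precisely when Equation (B6) holds. For Equation (B3) we use the variation of the connection,

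$$
\gamma^{jk}\partial_\perp\Gamma^i_{jk}=\gamma^{il}\gamma^{jk}\big(D_j\partial_\perp\gamma_{kl}-\tfrac12D_l\partial_\perp\gamma_{jk}\big). \tag{B8}
$$

With Equation (B4) it gives

$$
\partial_\perp V^i=2NK^{jk}C^i_{jk}-2D_j(NK^{ij})+D^i(NK)-\gamma^{jk}\partial_\perp\bar\Gamma^i_{jk}.
$$

Equation (B3), with its index raised, requires

$$
\partial_\perp V^i=-2ND_jK^{ij}+D^i(NK)+16\pi\epsilon\lambda NJ^i .
$$

The two expressions agree precisely when Equation (B7) holds.

We also need the identity of DeTurck (1983), in the form

$$
R_{ij}-D_{(i}V_{j)}=-\tfrac12\gamma^{kl}\bar D_k\bar D_l\gamma_{ij}+\mathcal A_{ij}+\mathcal B_{ij}. \tag{B9}
$$

Here $\mathcal A$ is linear in the curvature of $\bar\gamma$ and equals $\bar R_{ij}$ at $\gamma=\bar\gamma$, while $\mathcal B$ is quadratic in $\bar D\gamma$. Their coefficients are smooth in $\gamma$ and $\bar\gamma$. Equations (B4) and (B5) are therefore a wave system for $\gamma_{ij}$.

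For $\mathcal D<2\epsilon\lambda$, Equations (B6) and (B7) determine $N-1$ and $\beta$ in $X^{s+2}$. They are Lipschitz functions of $(\delta\gamma,K_{ij},U)\in X^{s+1}\times H^s\times H^s$, and likewise at one order lower. The local theory of Appendix A thus gives a solution for each fixed $\epsilon$ and $\lambda$. Differentiating the equations in time shows that, for $s\ge6$, its metric is of class $C^3$ and $Z$ is of class $C^2$.

The data of Section 4 have $V^i=0=K$ and satisfy the constraints. By Equations (B2) and (B3), both $Z$ and $\partial_tZ$ vanish initially. Uniqueness for $\Box Z_\mu+R_{\mu\nu}Z^\nu=0$ then gives $Z=0$. The solution therefore has maximal slices and satisfies Einstein's equations throughout its interval of existence.
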